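\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A product formula for small diagonals of hypersurfaces
and Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fu's decompositions of the small diagonal, for Calabi--Yau
zero loci of vector bundles on projective space and for hypersurfaces of general
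type, and of their consequences for Chow rings. Newton interpolation writes the cycle
of $k$-tuples of points on lines of the variety as a product of $k$ factors. Both
decompositions come from expanding this product. No genericity is needed, and for
hypersurfaces the first of Fu's two alternatives is shown always to hold.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. The small diagonal
$\delta_X\subset X^k$, viewed as a correspondence from $X^{k-1}$ to $X$, computes the
intersection product of $k-1$ cycles. A decomposition of its class therefore
restricts the Chow ring of $X$. Beauville and Voisin \cite{BV} found such a
decomposition for K3 surfaces. Voisin \cite{V} found one for general Calabi--Yau
hypersurfaces, with an extra term coming from the lines on $X$. Fu \cite{Fu} extended
her result in two directions. The purpose of this paper is to derive both of his
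theorems from one elementary formula.

For $X\subset\PP:=\PP^{n+r}$, let $H$ and $h$ be the hyperplane classes of $\PP$ and
$X$, and let $H_i$, $h_i$ be their pull-backs from the $i$-th factor of a product.
The extra term is
\[
\Gamma=\bigcup_{\ell\in F(X)}\ell^{\,k}\ \in\ \CH_n(X^k),
\]
where $F(X)$ is the scheme of lines in $X$, which has expected dimension $n-k$ in the
cases below. We always take $F(X)$ with its natural cycle class of that dimension, so
that $\Gamma$ is defined for special $X$ as well (see (\ref{defGamma}) and
Remark~\ref{rmkGamma}).

The first theorem concerns a vector bundle $E$ of rank $r$ on $\PP$ with
$\det E\simeq\sO(n+r+1)$, whose restriction to every line is a sum of line bundles of
degree at least $2$. Let $U\subset\PP\times\PP$ be the complement of the diagonal.
Let $M$ be the bundle of rank $n-r+1$ on $U$ whose fibre at $(x,x')$ is
$H^0(\ell,E|_\ell(-2x-x'))$, where $\ell$ is the line through $x$ and $x'$. Following
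Fu, define integers $a_0,\dots,a_n$ by
\begin{equation}\label{defQ}
Q(H_1,H_2)=\sum_{i=0}^n a_iH_1^iH_2^{n-i}
:=\ctop(M)\cdot c_{r-1}\bigl(\pr_1^*E-\sO(1)\boxtimes\sO(-1)\bigr)
\end{equation}
in $\CH^n(U)=\CH^n(\PP\times\PP)$, the difference being taken in $K$-theory. Let
$\iota_{12},\iota_{13},\iota_{23}\colon X^2\to X^3$ send $(x,x')$ to $(x,x,x')$,
$(x,x',x)$, $(x',x,x)$ respectively.

\begin{thm}[{Fu \cite[Theorems 0.7 and 1.12]{Fu}}]\label{thmA}
Let $E$ be as above, and let $X$ be the zero scheme of a section of $E$. Assume that
$X$ is smooth of dimension $n\geq2$.
\begin{enumerate}
\item[(i)] There is a symmetric\footnote{The introduction of \cite{Fu} calls $Q$
symmetric too. The precise statement, Theorem 1.12 there, says this only of $P$, and
we follow it. For the quintic threefold $a_0=24$ and $a_3=6$.} homogeneous polynomial
$P=\sum b_{ijm}H_1^iH_2^jH_3^m$ of degree $2n$ with integer coefficients such that,
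in $\CH_n(X^3)$,
\begin{equation}\label{eqA}
a_0\deg(X)\,\delta_X=\Gamma+(\iota_{12*}+\iota_{13*}+\iota_{23*})\,Q(h_1,h_2)
+P(h_1,h_2,h_3).
\end{equation}
Moreover $a_i+a_j=-b_{ijn}\deg(X)$ whenever $i+j=n$.
\item[(ii)] If $a_0\neq0$ and $a_1\neq a_0$, then for all $p,q>0$ with $p+q=n$ the
intersection product $\CH^p(X)_\Q\times\CH^q(X)_\Q\to\CH_0(X)_\Q$ has image $\Q h^n$.
\item[(iii)] If $E=\bigoplus_i\sO(d_i)$, then $a_1>a_0=\prod_i(d_i-1)!$. Thus the
conclusion of (ii) holds for every smooth Calabi--Yau complete intersection, and
$\delta_X$ has coefficient $\prod_i d_i!$ in (\ref{eqA}).
\end{enumerate}
\end{thm}

Fu assumes that the section is general and that $H^0(\PP,E)$ maps onto
$E_{y_1}\oplus E_{y_2}\oplus E_{y_3}$ for any three distinct collinear points. This
implies our hypotheses: every summand of $E|_\ell$ then has at least three
independent sections, and $X$ is smooth of dimension $n$ by Bertini's theorem.

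For the second theorem, let $X$ be a hypersurface of degree $d$ and put $c=h^n/d$. For
$I\subsetneq\{1,\dots,k\}$, let $D_I\in\CH_n(X^k)_\Q$ be the exterior product of $c$
in each factor indexed by $I$ with the small diagonal of the remaining factors. In
particular $D_\emptyset=\delta_X$.

\begin{thm}[{a sharper form of \cite[Theorem 0.8]{Fu}}]\label{thmB}
Let $X\subset\PP^{n+1}$, $n\geq 1$, be a smooth hypersurface of degree $d\geq n+2$,
and let $k=d+1-n$.
\begin{enumerate}
\item[(i)] There is a symmetric homogeneous polynomial $P$ of degree $n(k-1)$ with
rational coefficients such that, in $\CH_n(X^k)_\Q$,
\begin{equation}\label{eqB}
\delta_X=\frac{(-1)^{k-1}}{d!}\,\Gamma
+\sum_{j=1}^{k-2}(-1)^{j-1}\sum_{|I|=j}D_I+P(h_1,\dots,h_k).
\end{equation}
If $d\geq2n$, then $\Gamma=0$.
\item[(ii)] For positive integers $i_1,\dots,i_{k-1}$ with sum $n$, the intersection
product $\prod_j\CH^{i_j}(X)_\Q\to\CH_0(X)_\Q$ has image $\Q h^n$.
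\end{enumerate}
\end{thm}

In \cite{Fu}, part (i) is an alternative: either (\ref{eqB}) holds, with unspecified
coefficients for $j\geq2$, or a similar relation without $\Gamma$ holds on a smaller
power of $X$.

Fu's proof, which follows Voisin's, removes $\delta_X$ and studies the scheme of
collinear tuples in $X^k$. He determines its components, proves transversality for
general $X$, and computes the excess normal bundles. For hypersurfaces he then solves
a recursion over set partitions and finishes by a descent on $k$. We need none of
these steps. The argument here is as follows.
\begin{itemize}
\item Let $f$ be the equation of $X$, and let $x_1,\dots,x_k$ lie on a line. Once $f$
vanishes on $x_1+\dots+x_{j-1}$, its next divided difference is
$f(x_j)/\prod_{i<j}(x_j-x_i)$. For a hypersurface, the divisor of this quotient is
$\{x_j\in X\}-\sum_{i<j}\{x_j=x_i\}$. In higher codimension the second summand
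acquires a Chern class as coefficient.
\item The cycle $\Gamma$ is the image of the product of these $k$ differences and one
more Chern class. Each term in the expansion is a polynomial in the $h_i$ on a partial
diagonal. For Theorem~\ref{thmA} there are six terms.
\end{itemize}

Several ingredients are due to others. The cycle $\Gamma$, the use of collinear
points, and the bundle called $F_k$ below come from \cite{V,Fu}. So do the projection
argument at the end of \S\ref{secdec}, the passage from a decomposition to the Chow
ring, and the computation in \S\ref{secsplit}. We prove all of these again, and use no
result of \cite{V,Fu}. Subtracting diagonals one point at a time is classical in the
theory of multiple points \cite{K} and of secant bundles on curves
\cite[Ch.~VIII]{ACGH}. The projector in \S\ref{sechyp} is the usual one for modified
diagonals \cite{GS,OG,MY}.

A recent preprint of Xu \cite[Theorem 1.4]{X}, developing Bazhov's approach to K3
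surfaces \cite{B}, uses isogenous correspondences to obtain a decomposition without
$\Gamma$ for Fano and Calabi--Yau complete intersections. Its statement is stronger
than Fu's in that respect. However, it has rational coefficients and covers neither
non-split bundles nor hypersurfaces of general type, so it does not contain the two
theorems above.

The product formula is proved in \S\ref{secprod}, Theorem~\ref{thmA} in
\S\ref{secCY}, and Theorem~\ref{thmB} in \S\ref{sechyp}. Schemes are of finite type
over $\mathbf C$. Chow groups have integer coefficients unless marked otherwise, and
push-forwards by closed inclusions are often left out of the notation.

\section{Collinear points and the product formula}\label{secprod}

\subsection{Localized top Chern classes}

A section $s$ of a vector bundle $V$ of rank $r$ on a scheme $T$ defines an operator
\[
e(V,s)\colon\CH_*(T)\to\CH_{*-r}(Z(s)),
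\]
namely the refined Gysin map of the zero section of $V$. It acts in the same way on
any scheme over $T$. We use the following standard properties
\cite[Ch.~6 and \S14.1]{F}.
\begin{enumerate}
\item[(a)] These operators commute with proper push-forward, flat pull-back, Chern
classes and each other. Followed by the push-forward to $T$, the operator $e(V,s)$ is
$c_r(V)$. If $T$ is smooth and $Z(s)$ has codimension $r$, then $e(V,s)[T]=[Z(s)]$.
\item[(b)] Let $0\to V'\to V\to V''\to0$ be exact, and let $s''$ be the image of $s$.
Over $Z(s'')$ the section $s$ is a section $s'$ of $V'$, and
$e(V,s)=e(V',s')\,e(V'',s'')$. This is the functoriality of Gysin maps
\cite[Theorem 6.5]{F} for the inclusions $0\subset V'\subset V$.
\item[(c)] For line bundles, $e(A\otimes A',tt')=e(A,t)+e(A',t')$ as maps to
$\CH_*(Z(tt'))$ \cite[Proposition 2.3]{F}.
\end{enumerate}
The next lemma is the residual formula of \cite[Example 14.1.4]{F} in operator form.
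For $r=1$ it is just (c).

\begin{lemma}\label{divide}
Let $t$ be a section of a line bundle $A$, let $u$ be a section of $V\otimes A^{-1}$,
and put $s=tu$. Then, as maps $\CH_*(T)\to\CH_{*-r}(Z(s))$,
\[
e(V\otimes A^{-1},u)=e(V,s)-c_{r-1}(V-A)\,e(A,t).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. Pull-back to a projective bundle is injective on Chow groups,
so we may assume that $V$ has a line subbundle $V'$, with quotient $V''$. Put
$e''=e(V''\otimes A^{-1},u'')$. By (b) and (c), the left side is
$e(V',s')\,e''-e(A,t)\,e''$. Since $s'$ vanishes on $Z(t)$, the induction hypothesis
and (b) give
\[
e(V',s')\,e''=e(V,s)-c_1(V')\,c_{r-2}(V''-A)\,e(A,t).
\]
By (a), with values in $\CH_*(Z(t))$,
\[
e(A,t)\,e''=c_{r-1}(V''\otimes A^{-1})\,e(A,t)=c_{r-1}(V''-A)\,e(A,t).
\]
Subtract, and use the Whitney formula.
\end{proof}

\subsection{The cycle $\Gamma$}

In the rest of this section $E$ is a vector bundle of rank $r$ on $\PP=\PP^{n+r}$ with
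$\det E\simeq\sO(d)$, and $f$ is a section whose zero scheme $X$ is smooth of
dimension $n$. We put
\[
k=d-n-r+2.
\]
We assume that $k\geq3$ and that, on every line, all summands of $E$ have degree at
least $k-1$. This holds in Theorem~\ref{thmA}, where $k=3$, and in
Theorem~\ref{thmB}, where $E=\sO(d)$.

Let $G$ be the Grassmannian of lines in $\PP$. Let
\[
L_s=\{(\ell,x_1,\dots,x_s)\mid \ell\in G,\ x_i\in\ell\}
\]
be the $s$-th fibre power of the universal line, with its evaluation map
$\ev\colon L_s\to\PP^{\times s}$. On $L_k$, let $E_j$ be the pull-back of $E$ by
$x_j$, let $B_{ij}$ be the divisor $\{x_i=x_j\}$, and put $B_j=\sum_{i<j}B_{ij}$. For
$0\leq j\leq k$, let $F_j$ be the direct image sheaf on $L_k$ with fibres
\[
H^0\bigl(\ell,E|_\ell(-x_1-\dots-x_j)\bigr).
\]
The corresponding groups $H^1$ vanish by the assumption on $E$. Hence
$F_0\supset F_1\supset\dots\supset F_k$ is a filtration by subbundles, and restriction
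to $x_j$ gives
\begin{equation}\label{graded}
F_{j-1}/F_j\simeq E_j(-B_j).
\end{equation}

Restricting $f$ to lines gives a section of $F_0$, again written $f$, which vanishes
where $\ell\subset X$. We define
\begin{equation}\label{defGamma}
\Gamma:=\ev_*\bigl(e(F_0,f)[L_k]\bigr)\in\CH_n(X^k).
\end{equation}
The pair $(F_0,f)$ comes from $G$. There it defines a cycle class
$\sum_a m_a[T_a]$ on its zero scheme $F(X)$, of dimension $2(n+r-1)-(d+r)=n-k$. By
flat pull-back,
\begin{equation}\label{swept}
\Gamma=\sum_a m_a\Bigl[\bigcup_{\ell\in T_a}\ell^{\,k}\Bigr].
\end{equation}

\begin{rmk}\label{rmkGamma}
If the union of the $\ell^{\,k}$, for $\ell\subset X$, has dimension $n$, then
$\sum m_a[T_a]=[F(X)]$ by (a). So $\Gamma$ is this union with its natural
multiplicities, which are $1$ when $F(X)$ is smooth. This is the setting of
\cite{V,Fu}. For split $E$ and general $f$, Bertini's theorem shows that $F(X)$ is
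smooth of dimension $n-k$ or empty, because $H^0(\PP,E)$ generates $F_0$. For
non-split $E$ the same is asserted in \cite[Lemma 1.2]{Fu}. We neither use nor
reprove that assertion.
\end{rmk}

\begin{lemma}\label{vanish}
The class $\Gamma$ is killed by each projection $X^k\to X^{k-1}$. As a correspondence
from $X^{k-1}$ to $X$, it kills $\CH^n(X^{k-1})$. If $k>n$, then $\Gamma=0$.
\end{lemma}

\begin{proof}
The image in $X^{k-1}$ of the support of (\ref{swept}) has dimension at most $n-1$,
and a cycle of codimension $n$ can be moved off this image. If $k>n$, there are no
$T_a$.
\end{proof}

\subsection{The product formula}

Let $Y_j\subset L_k$ be the locus where $x_1,\dots,x_j\in X$, with $Y_0=L_k$. Put
\[
e_j=e\bigl(E_j,f(x_j)\bigr),\qquad
\varepsilon_j=c_{r-1}\bigl(E_j-\sO(B_j)\bigr).
\]
The operator $e_j$ maps $\CH_*(Y_{j-1})$ to $\CH_*(Y_j)$. So does intersection with
$B_{ij}$ for $i<j$, because $Y_{j-1}\cap B_{ij}\subset Y_j$. The product below is
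therefore a class on $Y_k=\ev^{-1}(X^k)$.

\begin{prop}\label{product}
In $\CH_n(X^k)$,
\begin{equation}\label{eqproduct}
\Gamma=\ev_*\Bigl(\ctop(F_k)\,(e_k-\varepsilon_kB_k)\cdots
(e_2-\varepsilon_2B_2)\,e_1\,[L_k]\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $Z_j\subset Y_j$ be the zero scheme of the image of $f$ in $F_0/F_j$. Over
$Z_{j-1}$ the section $f$ lies in $F_{j-1}$, so by (\ref{graded}) it gives a section
$u_j$ of $E_j(-B_j)$. This is the $j$-th divided difference of $f$. By (b) and (a), we
have in $\CH_n(Z_k)$
\[
e(F_0,f)[L_k]=\ctop(F_k)\;e\bigl(E_k(-B_k),u_k\bigr)\cdots e(E_1,u_1)\,[L_k].
\]
Let $t_j$ be the equation of $B_j$. The composite
$F_{j-1}\to E_j(-B_j)\xrightarrow{\,t_j\,}E_j$ is evaluation at $x_j$, so
$f(x_j)=t_ju_j$ on $Z_{j-1}$. Lemma~\ref{divide} gives
\[
e\bigl(E_j(-B_j),u_j\bigr)=e_j-\varepsilon_jB_j
\]
as maps $\CH_*(Z_{j-1})\to\CH_*(Y_j)$. The right side factors through
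$\CH_*(Y_{j-1})$, so these identities can be composed.
\end{proof}

To obtain a term in the expansion of (\ref{eqproduct}), one chooses for each $j$
either $e_j$ or one of the operators $-\varepsilon_jB_{ij}$ with $i<j$. Let $J$ be the
set of indices for which $e_j$ is chosen, and let $s=|J|$. Note that $1\in J$. Each
chosen divisor sets a new coordinate equal to an earlier one. Hence the chosen
divisors meet transversally in a copy of $L_s$, with coordinates $(x_j)_{j\in J}$. The
same equations define a partial diagonal $\alpha\colon X^s\to X^k$.

\begin{cor}\label{terms}
The corresponding term of (\ref{eqproduct}) is
$(-1)^{k-s}\alpha_*R(h_1,\dots,h_s)$, where $R$ is the homogeneous polynomial of
degree $n(s-1)$ with integer coefficients given by
\[
R(H_1,\dots,H_s)=\ev_*\Bigl(\ctop(F_k)\prod_{j\notin J}\varepsilon_j\cap[L_s]\Bigr)
\in\CH^*(\PP^{\times s}).
\]
\end{cor}

\begin{proof}
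By (a) we may apply the divisors first, which turns $[L_k]$ into $[L_s]$. The
operators $e_j$, $j\in J$, come from $\PP^{\times s}$, so they commute with $\ev_*$.
Every class on $\PP^{\times s}$ is a polynomial in the $H_i$, and the product of these
operators sends it to the same polynomial in the $h_i$ on $X^s$.
\end{proof}

\section{Calabi--Yau zero loci and complete intersections}\label{secCY}

In this section $E$ and $X$ are as in Theorem~\ref{thmA}, so $k=3$.

\subsection{The decomposition of the small diagonal}\label{secdec}

\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
We apply Corollary~\ref{terms} to the six terms of
\[
(e_3-\varepsilon_3B_{13}-\varepsilon_3B_{23})\,(e_2-\varepsilon_2B_{12})\,e_1 .
\]
\begin{itemize}
\item The term with no divisor is $-P(h_1,h_2,h_3)$, where $P:=-\ev_*\ctop(F_3)$. This
polynomial is symmetric, since $F_3$ is invariant under permutations of the points.
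\item Three terms contain a single divisor $B_{ij}\simeq L_2$. Write $x=x_i=x_j$, and
let $x'$ be the remaining point. The map $(x,x')\colon L_2\to\PP\times\PP$ is an
isomorphism over $U$, and $R$ can be computed on $U$. There $F_3=M$ and
$E_j=\pr_1^*E$. Over $U$ the divisor $B_{ij}$ does not meet the other two, so
$\sO(B_j)$ restricts to its normal bundle. The fibre of this bundle is
$T_x\ell=\Hom(\sO(-1)_x,\sO(-1)_{x'})$, so it is $\sO(1)\boxtimes\sO(-1)$. Thus $R=Q$
by (\ref{defQ}), and the term is $-\iota_{ij*}Q(h_1,h_2)$.
\item The two terms with two divisors have $s=1$. Their sum is $N\delta_X$ for an
integer $N$.
\end{itemize}
This proves (\ref{eqA}) with $N$ in place of $a_0\deg(X)$. Push this identity forward
by $\pr_{12}$. By Lemma~\ref{vanish} we obtain, for the diagonal
$\Delta_X\subset X^2$,
\[
\bigl(N-a_0\deg(X)\bigr)\Delta_X
=\sum_{i+j=n}\bigl(a_i+a_j+b_{ijn}\deg(X)\bigr)h_1^ih_2^j .
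\]
The right side acts as zero on $H^{n,0}(X)$, which is nonzero because $K_X$ is
trivial. Hence $N=a_0\deg(X)$, and the right side vanishes. Multiplying it by
$h_1^jh_2^i$ and taking degrees shows that each of its coefficients is zero.
\end{proof}

\subsection{Consequences for the Chow ring}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
Let $z\in\CH^p(X)_\Q$ and $z'\in\CH^q(X)_\Q$, and let (\ref{eqA}) act on $z\times z'$.
The term $\Gamma$ gives $0$ by Lemma~\ref{vanish}. The terms $\iota_{12*}Q$ and $P$
give multiples of $h^n$. Therefore, modulo $\Q h^n$,
\begin{equation}\label{action}
a_0\deg(X)\;z\cdot z'\equiv
a_q\deg(z'h^p)\;z\cdot h^q+a_p\deg(zh^q)\;z'\cdot h^p .
\end{equation}
Taking $q=1$ and $z'=h$ gives $(a_0-a_1)\deg(X)\,z\cdot h\equiv0$ for every $1$-cycle
$z$. As $a_1\neq a_0$, we get $h\cdot\CH_1(X)_\Q\subset\Q h^n$. So the right side of
(\ref{action}) lies in $\Q h^n$ whenever $p,q>0$. As $a_0\neq0$, so does $z\cdot z'$.
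Conversely, $\lambda h^n=(\lambda h^p)\cdot h^q$ is a product for every
$\lambda\in\Q$.
\end{proof}

\subsection{The split case}\label{secsplit}

\begin{proof}[Proof of Theorem~\ref{thmA}(iii)]
Write a point of the line through $x$ and $x'$ as $\lambda x+\mu x'$. The forms of
degree $d_i$ that vanish on $2x+x'$ are spanned by the monomials
$\lambda^m\mu^{d_i-m}$ with $1\leq m\leq d_i-2$. Thus $M$ is the sum of the
corresponding line bundles $\sO(m)\boxtimes\sO(d_i-m)$, and
\[
Q=\prod_{i=1}^r\prod_{m=1}^{d_i-2}\bigl(mH_1+(d_i-m)H_2\bigr)\cdot
\left[\frac{\prod_i(1+d_iH_1)}{1+H_1-H_2}\right]_{r-1},
\]
where the bracket denotes the part of degree $r-1$. The bracket is $1$ for $r=1$. For
$r\geq2$ it is $H_2^{r-1}+(n+2)H_1H_2^{r-2}+\cdots$, since $\sum d_i-(r-1)=n+2$.
Therefore $a_0=\prod_i(d_i-1)!$ and
\[
\frac{a_1}{a_0}=\sum_{i=1}^r\sum_{m=1}^{d_i-2}\frac{m}{d_i-m}+
\begin{cases}0&\text{if } r=1,\\ n+2&\text{if } r\geq2.\end{cases}
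\]
This exceeds $1$ for $r\geq2$. For $r=1$ we have $d_1=n+2$, and the last two terms of
the sum already give $\frac{n-1}3+\frac n2>1$. Finally, $\deg(X)=\prod_i d_i$.
\end{proof}

\begin{rmk}
Here is a numerical check. For the quintic threefold $a_0=24$ and $a_1=58$, and
Schubert calculus gives $b_{222}=-53$. Multiplying (\ref{eqA}) by $h_1h_2h_3$, we find
$\deg(\Gamma\cdot h_1h_2h_3)=120\cdot5-3\cdot58\cdot25+53\cdot125=2875$, the number of
lines on a general quintic.
\end{rmk}

\section{Higher powers of hypersurfaces}\label{sechyp}

Now $X$ is as in Theorem~\ref{thmB}, and coefficients are rational. Since $r=1$, all
the $\varepsilon_j$ equal $1$. We call a class on a power of $X$ \emph{polynomial} if
it is a polynomial in the $h_i$. The following observation comes from \cite{V,Fu}.

\begin{lemma}\label{partial}
Let $\alpha\colon X^s\to X^k$ be a partial diagonal with $s\geq2$, and let $R$ be a
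monomial of degree $n(s-1)$ in $h_1,\dots,h_s$. Then $\alpha_*R$ is either polynomial
or a multiple of some $D_I$ with $I\neq\emptyset$.
\end{lemma}

\begin{proof}
The diagonal of $\PP\times\PP$ has class $\sum_iH_1^iH_2^{n+1-i}$. Restrict it to
$X\times X$. On the diagonal, the first equation cuts out $X$, and the second then
acts as $c_1(\sO(d))$. So the diagonal map $\Delta\colon X\to X^2$ satisfies
\[
d\,\Delta_*h=\sum_{i=1}^nh_1^ih_2^{n+1-i}.
\]
It follows that $\Delta_*c=c\times c$, and that $\Delta_*h^m$ is, for $m\geq1$, a
combination of monomials with both exponents positive. The map $\alpha$ is obtained by
repeatedly doubling a coordinate. Hence $\alpha_*R$ is polynomial if all exponents of
$R$ are positive. If one exponent is zero and $R\neq0$, all the others equal $n$. Then
$\alpha_*R$ is a multiple of a $D_I$, and $I\neq\emptyset$ because $s\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
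Expand (\ref{eqproduct}). A term with $s=1$ is a choice of some $i<j$ for each
$j\geq2$, so there are $(k-1)!$ of them. By Corollary~\ref{terms}, each equals
$(-1)^{k-1}\nu\,\delta_X$, where $\nu$ is the degree of $\ctop(F_k)$ on the space
$\PP^n$ of lines through a fixed point $x=x_1=\dots=x_k$. On this space $F_k$ has
fibre $H^0(\ell,\sO_\ell(d)(-kx))$. The order of vanishing at $x$ filters it, with
quotients $(T_x^*\ell)^{\otimes m}\simeq\sO_{\PP^n}(m)$ for $k\leq m\leq d$. Thus
$\nu=d!/(k-1)!$, and these terms add up to $(-1)^{k-1}d!\,\delta_X$.
Lemma~\ref{partial} applies to all the other terms. We obtain
\begin{equation}\label{rough}
\Gamma=(-1)^{k-1}d!\,\delta_X+\sum_{I\neq\emptyset}\lambda_ID_I+P_0,
\end{equation}
with $\lambda_I\in\Q$ and $P_0$ polynomial.

Let $\pi_i$ be the operator on $\CH_n(X^k)_\Q$ that projects away the $i$-th factor
and then inserts $c$ in its place. These operators commute and preserve polynomial
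classes. They kill $\Gamma$ by Lemma~\ref{vanish}. They also satisfy
$\pi_iD_I=D_{I\cup\{i\}}$, if we set $D_{\{1,\dots,k\}}=0$. So
$\Pi:=\prod_i(1-\pi_i)$ fixes $\Gamma$ and kills $D_I$ for $I\neq\emptyset$. Applying
$\Pi$ to (\ref{rough}) gives
\[
\Gamma=(-1)^{k-1}d!\sum_{I}(-1)^{|I|}D_I+\Pi P_0 .
\]
The $D_I$ with $|I|=k-1$ are polynomial. Solving for $D_\emptyset=\delta_X$ and
averaging over the permutations of the factors gives (\ref{eqB}). If $d\geq2n$, then
$k>n$, so $\Gamma=0$ by Lemma~\ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Let (\ref{eqB}) act on $z_1\times\dots\times z_{k-1}$, where $z_j\in\CH^{i_j}(X)_\Q$.
The left side gives $z_1\cdots z_{k-1}$. The term $\Gamma$ gives $0$ by
Lemma~\ref{vanish}. If $I$ contains some $j<k$, then $D_I$ gives $0$, since
$c\cdot z_j=0$. The remaining terms, $D_{\{k\}}$ and $P$, give multiples of $h^n$.
Conversely, every multiple of $h^n$ is obtained by taking the $z_j$ proportional to
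$h^{i_j}$.
\end{proof}

\end{document}
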